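\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vscale=0.78]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tr}{tr}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\A{\mathbb{A}}
\newcommand\D{\mathcal{D}}
\newcommand\e{\mathbf{e}}

\title{An Alperin--Shalen theorem for $\Aut(\A^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alperin and Shalen determined which finitely generated linear groups in characteristic zero have finite virtual cohomological dimension. We prove that their criterion holds for groups of polynomial automorphisms of affine space of any dimension: a finitely generated subgroup of $\Aut(\A^n_{\C})$ has finite virtual cohomological dimension exactly when its free abelian subgroups have bounded rank. In positive characteristic, every finitely generated subgroup has finite rational cohomological dimension. Finite presentability behaves much worse. For $n\geq 3$, no finitely presentable subgroup of $\Aut(\A^n_{\C})$ contains both $\SL_n(\Z)$ and the shear $x_1\mapsto x_1+x_2^2$. Our tools are an action with discrete orbits on a space of degree functions and a group extension built from the flux crossed homomorphism.
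\end{abstract}

\section{Introduction}

A finitely generated subgroup of $\GL_n(\C)$ is virtually torsion-free, so one can ask whether its virtual cohomological dimension is finite. Serre \cite{Serre} showed that it is when the matrix entries are algebraic. In general it need not be, since $\GL_2(\C)$ contains $\Z\wr\Z$. Alperin and Shalen \cite{AlperinShalen} proved that unipotent subgroups are the only obstruction: the dimension is finite if and only if the Hirsch lengths of the finitely generated unipotent subgroups are bounded. In this paper we extend their theorem from linear maps to polynomial maps.

\paragraph{Polynomial automorphisms.}
Let $k$ be a field. We regard $\Aut(\A^n_k)$ as the group of $k$-algebra automorphisms of $k[x]=k[x_1,\ldots,x_n]$. The {\em degree} of an automorphism $g$ is $\deg g=\max_i\deg g(x_i)$. A subgroup is {\em bounded} if the degrees of its elements are bounded. An automorphism $g$ is {\em unipotent} if $g-1$ is locally nilpotent on $k[x]$.

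A general problem is to decide which properties of linear groups survive in this setting; see, for instance, \cite{BPZ}. Bass and Lubotzky \cite{BassLubotzky} proved that finitely generated subgroups of $\Aut(\A^n_k)$ are residually finite, and are virtually torsion-free if $k$ has characteristic $0$. Such subgroups need not be linear, even when $n=2$ \cite{Mathieu}.

\paragraph{Finite cohomological dimension.}
Our main theorem is the following.

\begin{maintheorem}\label{main:as}
Let $\Gamma$ be a finitely generated subgroup of $\Aut(\A^n_k)$.
\begin{enumerate}
\item If $k$ has characteristic $0$, then the following are equivalent.
\begin{enumerate}
\item The virtual cohomological dimension of $\Gamma$ is finite.
\item The free abelian subgroups of $\Gamma$ have bounded rank.
\item The free abelian subgroups of $\Gamma$ that consist of unipotent automorphisms have bounded rank.
\end{enumerate}
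\item If $k$ has positive characteristic, then $\cd_{\Q}\Gamma$ is finite, and every torsion-free subgroup of $\Gamma$ has finite cohomological dimension over $\Z$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
The automorphisms in $\Gamma$ are not assumed to be tame, and the proof uses no information about generators of $\Aut(\A^n_k)$. It does use the translations of affine space, and we do not know whether the theorem holds for all affine varieties.
\end{remark}

\paragraph{Reduction to bounded subgroups.}
The nonlinear part of Theorem \ref{main:as} is the following inequality.

\begin{maintheorem}\label{main:relative}
Let $k$ be any field, let $\Gamma$ be a countable subgroup of $\Aut(\A^n_k)$, and let $\Lambda$ be $\Z$ or $\Q$. Then
\[\cd_\Lambda\Gamma\ \leq\ n-1+\sup\{\cd_\Lambda B \mid \text{$B$ is a bounded subgroup of $\Gamma$}\}.\]
\end{maintheorem}

For example, if every nontrivial element of $\Gamma$ has iterates of unbounded degree, then $\cd_{\Z}\Gamma\leq n-1$.

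\paragraph{About the proofs of Theorems \ref{main:as} and \ref{main:relative}.}
For $n=2$, Theorem \ref{main:relative} follows from the action on a tree given by the Jung--van der Kulk theorem. In general we use a contractible metric space $\D$ of degree functions on $k[x]$, whose compact subsets have dimension at most $n-1$. Over an infinite field the action on $\D$ is far from proper, and $\D$ has no evident cell structure. The key point is that its orbits are nevertheless discrete. This lets us replace $\D$ by a simplicial complex with bounded stabilizers.

Bounded subgroups are linear, but the natural representations of the bounded subgroups of $\Gamma$ can have arbitrarily large dimension. To deduce Theorem \ref{main:as}, we therefore prove a version of the Alperin--Shalen estimate that is uniform over all of them.

\paragraph{Failure of finite presentability.}
If $f\in k[x]$ does not involve $x_i$, let $T_i(f)$ be the automorphism that takes $x_i$ to $x_i+f$ and fixes the other variables. For a tuple $\e=(e_1,\ldots,e_n)$ of positive integers, define
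\[\Gamma_{\e}=\langle T_1(x_2^{e_1}),\,T_2(x_3^{e_2}),\,\ldots,\,T_n(x_1^{e_n})\rangle<\Aut(\A^n_k).\]
Caprace and Kassabov \cite{CapraceKassabov} proved that if $n\geq3$ and some $e_i$ exceeds $1$, then in large prime characteristic $\Gamma_{\e}$ has property (T) and infinitely many alternating quotients. Recall that finitely presentable groups are of type $\mathrm{FP}_2$.

\begin{maintheorem}\label{main:notfp}
Assume that $k$ has characteristic $0$, that $n\geq3$, and that some $e_i$ exceeds $1$. Then no group $\Gamma$ with $\Gamma_{\e}\leq\Gamma\leq\Aut(\A^n_k)$ is of type $\mathrm{FP}_2$.
\end{maintheorem}

The statement in the abstract is the case $\e=(2,1,\ldots,1)$. Over finite fields, Theorem \ref{main:relative} gives the following counterpart.

\begin{maintheorem}\label{main:notfpp}
Assume that $k$ is a finite field of characteristic $p$, that $n\geq3$, and that $p>\max_i e_i>1$. Then no group $\Gamma$ with $\Gamma_{\e}\leq\Gamma\leq\Aut(\A^n_k)$ is of type $\mathrm{FP}_{n-1}$. In particular, $\Gamma_{\e}$ is not finitely presentable if $n=3$.
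\end{maintheorem}

\begin{remark}
We have not been able to decide whether $\Gamma_{\e}$ is finitely presentable when $k$ is finite and $n\geq4$.
\end{remark}

\paragraph{Prior results.}
Favre and Jonsson \cite{FavreJonsson} studied the tree of valuations at infinity of $\A^2$. Lamy and Przytycki \cite{LamyPrzytycki} built an $(n-1)$-dimensional complex of monomial valuations for the tame subgroup, and proved that it is $\mathrm{CAT}(0)$ for $n=3$ in characteristic $0$. As they point out, their construction gives a disconnected space once wild automorphisms are included. Our metric on $\D$ is a projective version of a metric on norms studied by Jonsson and Wu \cite{JonssonWu}. Our contraction of $\D$ is an instance of the homotopies of Berkovich \cite{BerkovichBook} and Thuillier \cite{Thuillier}.

Bara\'nczuk and \'Slusarski \cite{BS} used the flux and the Cartier operator to prove that tame automorphism groups over finite fields are not finitely generated. Theorem \ref{main:notfp} uses these tools one cohomological degree higher, through an algebraic form of Ismagilov's extension of groups of volume-preserving maps \cite{Ismagilov}. We test that extension against infinitely many commuting pairs, a way of obstructing finite presentability that Day and Putman \cite{DayPutman} used for subgroups of $\Aut(F_n)$. Theorem \ref{main:notfpp} rests on an argument of Kropholler \cite{Kropholler}, which Gandini \cite{Gandini} applied to lattices in a similar way.

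\paragraph{Outline and conventions.}
We construct $\D$ in \S\ref{section:space} and prove Theorem \ref{main:relative} in \S\ref{section:relative}. Theorem \ref{main:as} is proved in \S\ref{section:bounded}, and Theorems \ref{main:notfp} and \ref{main:notfpp} in \S\ref{section:notfp}. The proof of Theorem \ref{main:notfp} is independent of the earlier sections.

The dimension of a topological space means its covering dimension. In a $\Gamma$-CW complex, the stabilizer of a cell fixes that cell pointwise. We write $E\Gamma$ for a contractible free $\Gamma$-CW complex.

\section{The space of degree functions}\label{section:space}

Set $G=\Aut(\A^n_k)$. This section is devoted to the following proposition. The space is defined in \S\ref{section:definition}, and its three properties are verified in \S\ref{section:contractible}--\ref{section:discrete}.

\begin{proposition}\label{prop:space}
The group $G$ acts by isometries on a metric space $(\D,h)$ with the following properties.
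\begin{enumerate}
\item The space $\D$ is contractible.
\item Every compact subset of $\D$ has dimension at most $n-1$.
\item For every $\delta\in\D$, the stabilizer $G_\delta$ is bounded, and there is an $\epsilon>0$ such that $h(g\delta,\delta)<\epsilon$ implies $g\in G_\delta$.
\end{enumerate}
\end{proposition}

\subsection{Definition of the space}\label{section:definition}

A {\em degree function} on a $k$-algebra is a real-valued function $\delta$ on its nonzero elements, extended by $\delta(0)=-\infty$, that vanishes on $k^\times$ and satisfies
\[\delta(ff')=\delta(f)+\delta(f')\quad\text{and}\quad\delta(f+f')\leq\max(\delta(f),\delta(f')).\]
Let $\delta$ be a degree function on $k[x]$. Introduce new variables $u=(u_1,\ldots,u_n)$. For $s\in\R$, Gauss's lemma shows that
\[\delta^{(s)}\Bigl(\sum_\alpha f_\alpha u^\alpha\Bigr)=\max_\alpha\bigl(\delta(f_\alpha)+s|\alpha|\bigr)\]
is a degree function on $k[x][u]$. Define the divided derivatives $\partial_\alpha$ by $f(x+u)=\sum_\alpha(\partial_\alpha f)u^\alpha$. We obtain a degree function on $k[x]$ by setting
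\[\delta_s(f)=\delta^{(s)}(f(x+u))=\max_\alpha\bigl(\delta(\partial_\alpha f)+s|\alpha|\bigr).\]
It satisfies $\delta\leq\delta_t\leq\delta_s$ for $t\leq s$. Call $\delta$ {\em admissible} if
\begin{itemize}
\item[(A1)] $\delta\geq c\cdot\deg$ for some $c>0$, and
\item[(A2)] $\delta_s=\delta$ for some $s\in\R$.
\end{itemize}
Both conditions are preserved by positive scaling. Let $\D$ be the set of admissible degree functions normalized by $\max_i\delta(x_i)=1$. It contains $\deg$, and every $\delta\in\D$ satisfies $\delta\leq\deg$.

\begin{lemma}
If $\delta$ is admissible and $g\in G$, then $\delta\circ g$ is admissible.
\end{lemma}
\begin{proof}
Condition (A1) follows from $\deg f\leq\deg(g^{-1})\deg g(f)$. For (A2), choose $s$ with $\delta_s=\delta$. Set $p_i=g(x_i)$ and $q_i=g^{-1}(x_i)$. Since $q_i(p)=x_i$, the polynomial $w_i=q_i(p+u)-x_i$ lies in the ideal $(u_1,\ldots,u_n)$. Hence for sufficiently negative $t$ we have $\delta^{(t)}(w_i)\leq s$ for all $i$.

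Consider $f\in k[x]$ and set $F=g(f)$. Then $f=F(q)$, so
\[\sum_\alpha g(\partial_\alpha f)u^\alpha=f(p+u)=F(x+w)=\sum_\beta(\partial_\beta F)w^\beta.\]
Applying $\delta^{(t)}$ gives $(\delta\circ g)_t(f)\leq\delta_s(F)=(\delta\circ g)(f)$. The reverse inequality always holds.
\end{proof}

We let $g\delta\in\D$ be the normalized multiple of $\delta\circ g^{-1}$. For admissible $\delta$ and $\delta'$, define
\[m(\delta,\delta')=\sup_{f\notin k}\frac{\delta(f)}{\delta'(f)}\quad\text{and}\quad h(\delta,\delta')=\log m(\delta,\delta')+\log m(\delta',\delta).\]
These are finite by (A1). The function $h$ satisfies the triangle inequality, is unchanged by scaling either argument, and vanishes exactly on proportional pairs. It is thus a $G$-invariant metric on $\D$.

We will also use the metric $\|\delta-\delta'\|=\sup_{f\notin k}|\delta(f)-\delta'(f)|/\deg f$, which defines the same topology on $\D$. Indeed, the normalization forces $m(\delta,\delta')\geq1$ and $m(\delta',\delta)\geq1$, so $\|\delta-\delta'\|\leq\exp(h(\delta,\delta'))-1$. Conversely, if $\delta\geq c\cdot\deg$ and $\|\delta-\delta'\|\leq\epsilon c$ with $\epsilon<1$, then $(1-\epsilon)\delta\leq\delta'\leq(1+\epsilon)\delta$.

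\subsection{Contractibility}\label{section:contractible}

Consider $\delta\in\D$ and $s\leq1$. The function $\delta_s$ satisfies (A1) since $\delta_s\geq\delta$. Since $\partial_\beta\partial_\alpha$ is a scalar multiple of $\partial_{\alpha+\beta}$, we have $(\delta_s)_s=\delta_s$, which is (A2). Finally, $\delta_s(x_i)=\max(\delta(x_i),s)$, so $\delta_s$ is normalized. Setting $\delta_{-\infty}=\delta$, we get a map
\[\D\times[-\infty,1]\longrightarrow\D,\qquad(\delta,s)\longmapsto\delta_s.\]
If $\partial_\alpha f\neq0$, then $\deg\partial_\alpha f+|\alpha|\leq\deg f$. It follows that
\[\|\delta_s-\delta'_t\|\leq\|\delta-\delta'\|+|s-t|,\]
so the map is continuous where $s$ is finite. By (A2), for a fixed $\delta$ we have $\delta_t=\delta$ for all sufficiently negative $t$. For those $t$ we get $\|\delta'_t-\delta\|\leq\|\delta'-\delta\|$, which is continuity at $(\delta,-\infty)$.

Since $\delta\leq\deg$, we have $\delta_1\leq\deg$. If $x^\alpha$ is a monomial of top degree in $f$, then $\partial_\alpha f$ is a nonzero constant, so $\delta_1(f)\geq\deg f$. Thus $\delta_1=\deg$ for all $\delta$, and $\D$ is contractible.

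\subsection{The dimension of compact subsets}\label{section:dimension}

Give $k((t))$ the $t$-adic absolute value with $|t|=\exp(-1)$. Let $\mathbb{E}$ be the Berkovich closed unit polydisc of dimension $n-1$ over this field. Its points are the multiplicative seminorms on $k((t))[y_1,\ldots,y_{n-1}]$ that extend the absolute value and satisfy $|y_j|\leq1$. It carries the topology of pointwise convergence. It is a compact Hausdorff space of dimension $n-1$ \cite[Proposition 1.2.18]{BerkovichEtale}.

A compact subset of $\D$ is the union of the $n$ closed subsets on which $\delta(x_i)=1$. By the sum theorem for dimension, it is enough to treat a compact set $K$ on which $\delta(x_n)=1$. Set $t=1/x_n$ and $y_j=x_j/x_n$. Each $\delta\in K$ extends to $k(x)$ and defines an absolute value $|f|=\exp(\delta(f))$. This restricts to the $t$-adic absolute value on $k(t)$ and satisfies $|y_j|\leq1$. It is therefore bounded by the Gauss norm on $k(t)[y]$, and it extends by continuity to a point of $\mathbb{E}$.

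The resulting map $K\to\mathbb{E}$ is injective because $k(t)[y]$ has fraction field $k(x)$. It is continuous because $\delta\mapsto\delta(f)$ is continuous for each nonzero $f\in k(x)$ and $k(t)[y]$ is dense for the Gauss norm. So $K$ is homeomorphic to a closed subset of $\mathbb{E}$, and $\dim K\leq n-1$.

\subsection{Discreteness of orbits}\label{section:discrete}

Fix $\delta\in\D$ and choose $c>0$ with $\delta\geq c\cdot\deg$. For every $g\in G$ we have $m(\delta\circ g,\delta)\geq1$. Otherwise $\delta(g^j(x_1))$ would tend to $0$, whereas it is always at least $c$. Since
\[h(g\delta,\delta)=\log m(\delta\circ g^{-1},\delta)+\log m(\delta\circ g,\delta),\]
we deduce that
\begin{equation}\label{eqn:close}
h(g\delta,\delta)\leq\epsilon\quad\Longrightarrow\quad\delta\circ g^{\pm1}\leq\exp(\epsilon)\,\delta.
\end{equation}
Fix an integer $D\geq3/c$. If $h(g\delta,\delta)\leq1$, then evaluating \eqref{eqn:close} on the $x_i$ gives $\deg g^{\pm1}\leq D$. In particular, $G_\delta$ is bounded.

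Let $X$ be the set of $k$-algebra endomorphisms of $k[x]$ of degree at most $D$. Recording the images of the $x_i$ identifies $X$ with a finite-dimensional vector space. For nonzero $f\in k[x]$, define
\[X_f=\{g\in X\mid\delta(g(f))\leq\delta(f)\}.\]
The coefficients of $g(f)$ are polynomial functions on $X$, and $\{F\mid\delta(F)\leq\delta(f)\}$ is a linear subspace of $k[x]$. Thus $X_f$ is Zariski closed. By Noetherianity, there are $f_1,\ldots,f_r$ such that
\[\bigcap_f X_f=X_{f_1}\cap\cdots\cap X_{f_r}.\]

Nonzero polynomials with distinct values of $\delta$ are linearly independent. Hence $\delta$ takes only finitely many values on the polynomials of degree at most $D\max_j\deg f_j$. Choose $0<\epsilon\leq1$ such that any two of these values with $a\leq\exp(\epsilon)b$ satisfy $a\leq b$. If $h(g\delta,\delta)<\epsilon$, then \eqref{eqn:close} shows that $g$ and $g^{-1}$ lie in every $X_{f_j}$. They therefore lie in every $X_f$, so $\delta\circ g=\delta$. This finishes the proof of Proposition \ref{prop:space}.

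\section{Reduction to bounded subgroups}\label{section:relative}

Theorem \ref{main:relative} will follow from Proposition \ref{prop:space} and two general lemmas. We use two facts from dimension theory \cite{Engelking}. First, a metric space that is a countable union of closed sets of dimension at most $d$ has dimension at most $d$. Second, every open cover of a metric space of dimension at most $d$ has a locally finite open refinement in which each point lies in at most $d+1$ sets.

\begin{lemma}\label{lemma:nerve}
Let $\Gamma$ act by isometries with discrete orbits on a metric space $Y$. Assume that $Y$ is a countable union of compact sets of dimension at most $d$. Then there is an equivariant map from $Y$ to a $\Gamma$-CW complex $N$ of dimension at most $d$ such that every cell stabilizer of $N$ fixes a point of $Y$.
\end{lemma}
\begin{proof}
As $\Gamma$ acts by isometries, each orbit is uniformly discrete and hence closed. So $Y/\Gamma$ is a metric space. Let $\pi\colon Y\to Y/\Gamma$ be the projection. For $j\geq1$, let $Y_j$ be the set of $y$ such that distinct points of $\Gamma y$ are at distance at least $1/j$. Its complement is the union over $g\in\Gamma$ of the open sets where $0<\mathrm{dist}(gy,y)<1/j$. The $Y_j$ are thus closed, and they cover $Y$. The map $\pi$ is injective on any subset of $Y_j$ of diameter less than $1/j$. Consequently, $Y$ is a countable union of compact sets of dimension at most $d$ on each of which $\pi$ is an embedding. This implies that $\dim Y/\Gamma\leq d$.

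For each $y\in Y$, choose an open ball $U_y$ around $y$ whose radius is less than a quarter of the distance between any two distinct points of $\Gamma y$. Choose a locally finite open cover $\{V_a\}$ of $Y/\Gamma$ and points $y_a\in Y$ such that $V_a\subset\pi(U_{y_a})$ and each point lies in at most $d+1$ of the $V_a$. Then $\pi^{-1}(V_a)$ is the disjoint union of the open sets
\[W_{a,g}=gU_{y_a}\cap\pi^{-1}(V_a)\qquad(g\in\Gamma/\Gamma_{y_a}).\]
These sets form a locally finite $\Gamma$-invariant cover of $Y$. Let $N$ be its nerve.

The vertices of a simplex of $N$ have distinct indices $a$. Hence $\dim N\leq d$, and an element stabilizing a simplex fixes its vertices. The stabilizer of the vertex $W_{a,g}$ fixes $gy_a$. Finally, let $\{\psi_a\}$ be a partition of unity subordinate to $\{V_a\}$. The functions that equal $\psi_a\circ\pi$ on $W_{a,g}$ and vanish elsewhere are the barycentric coordinates of an equivariant map $Y\to N$.
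\end{proof}

\begin{lemma}\label{lemma:spectral}
Let $N$ be a $\Gamma$-CW complex of dimension at most $d$ whose cell stabilizers satisfy $\cd_\Lambda\leq b$. Assume that there is an equivariant map $E\Gamma\to N$, as is the case if $N$ is contractible. Then $\cd_\Lambda\Gamma\leq d+b$.
\end{lemma}
\begin{proof}
The map gives an equivariant section of $E\Gamma\times N\to E\Gamma$. So for every $\Lambda\Gamma$-module $M$, the group $\HH^j(\Gamma;M)$ injects into the equivariant cohomology group $\HH^j_\Gamma(N;M)$. There is a spectral sequence
\[E_1^{pq}=\prod_\sigma\HH^q(\Gamma_\sigma;M)\Longrightarrow\HH^{p+q}_\Gamma(N;M),\]
where $\sigma$ runs over representatives of the orbits of $p$-cells \cite[Chapter VII]{Brown}. It shows that $\HH^j_\Gamma(N;M)=0$ for $j>d+b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:relative}]
Since $\Gamma$ is countable, we can choose $E\Gamma$ with countably many cells. Since $\D$ is contractible, there is an equivariant map $E\Gamma\to\D$. Its image $Y$ is a countable union of compact sets. By Proposition \ref{prop:space}, Lemma \ref{lemma:nerve} applies to $Y$ with $d=n-1$, and the resulting complex $N$ has bounded cell stabilizers. Now apply Lemma \ref{lemma:spectral} to the composition $E\Gamma\to Y\to N$.
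\end{proof}

\section{The cohomological dimension of bounded subgroups}\label{section:bounded}

In this section we prove Theorem \ref{main:as}. We reduce it to a uniform estimate in \S\ref{section:skeletonA}, prepare for that estimate in \S\ref{section:preparation}, and prove it in \S\ref{section:estimate}. Throughout, $\Gamma$ is a finitely generated subgroup of $\Aut(\A^n_k)$.

\subsection{Skeleton of the proof}\label{section:skeletonA}

\begin{proposition}\label{prop:uniform}
If $k$ has characteristic $0$, assume that every free abelian group of unipotent automorphisms in $\Gamma$ has rank at most $a$. Then there is a constant $C$ such that every bounded subgroup $B<\Gamma$ satisfies $\cd_{\Q}B\leq C$, and also satisfies $\cd_{\Z}B\leq C$ if it is torsion-free.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main:as}]
In characteristic $0$, the implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. Assume (c). By \cite{BassLubotzky}, the group $\Gamma$ has a torsion-free subgroup of finite index. Theorem \ref{main:relative} and Proposition \ref{prop:uniform} show that this subgroup has cohomological dimension at most $n-1+C$. The same two results give both assertions in positive characteristic.
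\end{proof}

We will use the following standard facts; see \cite{Bieri, Brown}. Passing to a subgroup of finite index does not change $\cd_{\Q}$, and by Serre's theorem it does not change $\cd_{\Z}$ for a torsion-free group. Cohomological dimension is subadditive in extensions. Finally, if all finitely generated subgroups of a countable group have $\cd_\Lambda\leq b$, then the group has $\cd_\Lambda\leq b+1$.

\subsection{Valuations and a small representation}\label{section:preparation}

The coefficients of a finite symmetric generating set for $\Gamma$ lie in a finitely generated subring $R$ of $k$, so $\Gamma$ acts on $R[x]$. Replacing $R$ by its normalization, we can assume that $R$ is integrally closed. We can also replace $k$ by the fraction field $K$ of $R$. Let $O$ be the integral closure in $K$ of the prime ring. It is either a finite field or the ring of integers of a number field. The following lemma is essentially due to Alperin and Shalen.

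\begin{lemma}\label{lemma:valuations}
There are discrete valuations $v_1,\ldots,v_r$ of $K$ such that every $z\in R$ with $v_i(z)\geq0$ for all $i$ lies in $O$.
\end{lemma}
\begin{proof}
In characteristic $0$, Noether normalization gives an integer $N$ such that $R[1/N]$ is finite over a polynomial ring $P=\Z[1/N][t_1,\ldots,t_d]$. On the fraction field of $P$, take the valuation $-\deg$ (if $d>0$) and the $\ell$-adic Gauss valuations for the primes $\ell$ dividing $N$. Let the $v_i$ be all their extensions to $K$. If $z$ is as in the lemma, then the coefficients of its minimal polynomial lie in $P$ and have nonnegative value for the chosen valuations. They therefore lie in $\Z$. In characteristic $p$, argue in the same way with $P=\mathbb{F}_p[t_1,\ldots,t_d]$ and $-\deg$ alone.
\end{proof}

Now let $B<\Gamma$ be bounded. The $K$-span $V$ of $\{g(x_i)\mid g\in B,\ 1\leq i\leq n\}$ is finite-dimensional, and $B$ embeds in $\GL(V)$. The $R$-span of the same set is finitely generated and $B$-invariant. So the eigenvalues of $g\in B$ on $V$ are integral over $R$, and its characteristic polynomial has coefficients in $R$.

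Let $\mathbf{B}$ be the Zariski closure of $B$ in $\GL(V)$. In proving Proposition \ref{prop:uniform} we may pass to a subgroup of finite index in $B$, keeping the same $V$. We thus assume that $\mathbf{B}$ is connected.

\begin{lemma}\label{lemma:smallrep}
There is an integer $m$, depending only on $n$, with the following property. Over some finite purely inseparable extension $K'$ of $K$, there is a representation $\rho\colon\mathbf{B}\to\GL_m$ whose restriction to every torus has finite kernel.
\end{lemma}
\begin{proof}
The elements of $\GL(V)$ that preserve the kernel of $\mathrm{Sym}(V)\to K[x]$ form a closed subgroup containing $B$. Hence $\mathbf{B}(\overline K)$ acts on $\overline K[x]$ by algebra automorphisms. If $\mathbf{T}<\mathbf{B}_{\overline K}$ is a torus, then $V\otimes\overline K$ contains $\dim\mathbf{T}$ weight vectors with linearly independent weights. Distinct monomials in these vectors have distinct weights, so the vectors are algebraically independent. We conclude that $\dim\mathbf{T}\leq n$.

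Work over the perfect closure of $K$, where the unipotent radical of $\mathbf{B}$ is defined. The quotient $\mathbf{L}$ by this radical is reductive of rank at most $n$, so its dimension is bounded in terms of $n$. The torus $\mathbf{L}/[\mathbf{L},\mathbf{L}]$ splits over a Galois extension whose group embeds in $\GL_n(\Z)$. By Minkowski's theorem, the degree of this extension is bounded in terms of $n$. Restriction of scalars then gives a faithful representation of the torus of bounded dimension.

The direct sum of that representation and the adjoint representation of $\mathbf{L}$ has finite kernel in $\mathbf{L}$. Add trivial summands to make the dimension independent of $B$, and let $\rho$ be the pullback to $\mathbf{B}$. It is defined over a finite subextension of the perfect closure.
\end{proof}

\subsection{The proof of Proposition \ref{prop:uniform}}\label{section:estimate}

Let $\Lambda=\Q$, or let $\Lambda=\Z$ and assume that $B$ is torsion-free. We run the argument of \cite{AlperinShalen} using $\rho$ to bound dimensions and $V$ to control integrality.

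\paragraph{Buildings.}
Each $v_i$ extends uniquely to a discrete valuation of $K'$. The group $\GL_m(K')$ acts on the associated Bruhat--Tits building, a contractible complex of dimension $m-1$ whose vertices are homothety classes of lattices. It also acts on $\R$ by translation through $v_i\circ\det$. Subdivide the buildings and take the product of all these spaces. Via $\rho$, we get a contractible $B$-CW complex of dimension $mr$. By Lemma \ref{lemma:spectral}, it is enough to bound $\cd_\Lambda S$ independently of $B$, where $S<B$ is the stabilizer of a cell.

\paragraph{Eigenvalues.}
Consider $g\in S$. For each $i$, a positive power of $\rho(g)$ fixes a lattice class and has unit determinant, so it preserves a lattice. Thus the eigenvalues of $\rho(g)$ are units for every extension of every $v_i$ to $\overline K$.

The semisimple part of $g$ lies in a torus $\mathbf{T}<\mathbf{B}_{\overline K}$. By Lemma \ref{lemma:smallrep}, the weights of $\rho$ generate a subgroup of finite index in the character group of $\mathbf{T}$. Hence the eigenvalues of $g$ on $V$ are also units for all these valuations. By Lemma \ref{lemma:valuations}, the characteristic polynomial of $g$ on $V$ has coefficients in $O$. The same holds for $g^{-1}$.

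\paragraph{Positive characteristic.}
Here $O$ is finite, so the eigenvalues of each $g\in S$ on $V$ are roots of unity and $g$ has finite order. A periodic linear group is locally finite \cite[Chapter 4]{Wehrfritz}. Thus $\cd_{\Q}S\leq1$, and $S$ is trivial if $B$ is torsion-free.

\paragraph{Characteristic zero.}
Here $K'=K$. The weights of $V$ generate the character group of $\mathbf{T}$, so the eigenvalues of $\rho(g)$ are algebraic integers. Hence $\tr\rho(g)\in O$ for all $g\in S$.

Let $\mathcal{A}$ be the $K$-algebra spanned by $\rho(S)$, and let $J$ be the kernel of the bilinear form $\tr(zz')$ on $\mathcal{A}$. This is a two-sided ideal. Its elements are nilpotent, since all their positive powers have trace $0$. Choose a basis $\gamma_1,\ldots,\gamma_q\in\rho(S)$ of $\mathcal{A}$, so $q\leq m^2$. The map $z\mapsto(\tr(z\gamma_j))_j$ embeds $\mathcal{A}/J$ in $K^q$ and takes $\rho(S)$ into $O^q$. So the subring of $\mathcal{A}/J$ generated by $\rho(S)$ is free abelian of rank $\nu\leq m^2\operatorname{rank}_{\Z}O$. Left multiplication on this ring gives an exact sequence
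\[1\longrightarrow W\longrightarrow S\longrightarrow\GL_\nu(\Z),\qquad\rho(W)\subset1+J.\]
The virtual cohomological dimension of $\GL_\nu(\Z)$ is at most $\nu^2$, so it remains to bound $\cd_\Lambda W$.

The Zariski closure of $W$ has unipotent image under $\rho$. By Lemma \ref{lemma:smallrep} it contains no nontrivial torus, so its identity component is unipotent. Thus $W$ has a subgroup $W_0$ of finite index that acts unipotently on $V$. The group $W_0$ is torsion-free nilpotent, and it consists of unipotent automorphisms because $V$ generates $K[x]$.

Let $P<W_0$ be finitely generated. A maximal abelian normal subgroup of $P$ is its own centralizer, and by hypothesis it is isomorphic to $\Z^b$ with $b\leq a$. The quotient by it embeds in $\GL_b(\Z)$ as a unipotent group. So the Hirsch length of $P$, which equals $\cd_{\Z}P$, is at most $b+b(b-1)/2\leq a^2$. We conclude that $\cd_\Lambda W=\cd_\Lambda W_0\leq a^2+1$. This proves Proposition \ref{prop:uniform}.

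\section{Groups containing $\Gamma_{\e}$ are not finitely presentable}\label{section:notfp}

We prove Theorem \ref{main:notfp} in \S\ref{section:skeletonC}--\ref{section:evaluate} and Theorem \ref{main:notfpp} in \S\ref{section:finitefields}. Until then, assume the hypotheses of Theorem \ref{main:notfp} and set $e=e_1\cdots e_n\geq2$.

\subsection{Skeleton of the proof}\label{section:skeletonC}

Let $\Gamma$ be a finitely generated subgroup of $\Aut(\A^n_k)$ containing $\Gamma_{\e}$.

\begin{proposition}\label{prop:extension}
There is an extension $1\to M\to\widetilde\Gamma\to\Gamma\to1$, with $M$ an abelian torsion group, that has the following property. For all sufficiently large primes $\ell$, there are commuting elements $g_1,g_2\in\Gamma$ such that the commutator of any lifts of $g_1$ and $g_2$ to $\widetilde\Gamma$ has order divisible by $\ell$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main:notfp}]
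Suppose that $\Gamma$ is of type $\mathrm{FP}_2$. We can then write $\Gamma=F/\mathcal{R}$, where $F$ is a finitely generated free group and the abelianization of $\mathcal{R}$ is a finitely generated $\Z\Gamma$-module. Lift the map $F\to\Gamma$ to $\widetilde\Gamma$. The image of $\mathcal{R}$ is a finitely generated submodule of $M$, so it is killed by some integer $N\geq1$. Any two commuting elements of $\Gamma$ have lifts whose commutator lies in this image. This contradicts Proposition \ref{prop:extension} for large $\ell>N$.
\end{proof}

\subsection{The flux extension}\label{section:flux}

Choose a finitely generated ring $R\subset k$ such that $\Gamma$ acts on $R[x]$, and let $\Omega^\bullet$ be the de Rham complex of $R[x]$ over $R$. By the algebraic Poincar\'e lemma, its cohomology in positive degrees is torsion. Let $\chi\colon\Gamma\to R^\times$ be the Jacobian determinant, and let $\Gamma$ act on forms by $g\cdot\eta=\chi(g)^{-1}g(\eta)$. This action commutes with $d$. Define
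\[\tau=dx_3\wedge\cdots\wedge dx_n\quad\text{and}\quad\theta=x_1\,dx_2\wedge\tau.\]
The form $d\theta$ is invariant, so the crossed homomorphism $g\mapsto g\cdot\theta-\theta$ takes values in closed forms. Its image in de Rham cohomology is the {\em flux}. After inverting a nonzero integer in $R$, we can assume that $g\cdot\theta-\theta$ is exact for all $g$ in a finite generating set. Define
\[\widetilde\Gamma=\bigl\{(\beta,g)\in(\Omega^{n-2}/d\Omega^{n-3})\rtimes\Gamma\ \bigm|\ d\beta=g\cdot\theta-\theta\bigr\}.\]
The cocycle identity shows that this is a subgroup. Its projection to $\Gamma$ contains a generating set and is thus surjective. The kernel is $M=\HH^{n-2}(\Omega^\bullet)$, which is a torsion group since $n\geq3$.

\subsection{The commuting pairs}\label{section:pairs}

Let $Q_i$ be the set of monomials $u$ not involving $x_i$ such that $T_i(cu)\in\Gamma_{\e}$ for some positive integer $c$ with no prime factor larger than $e$.

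\begin{lemma}\label{lemma:substitute}
Assume that $x_j^b\in Q_i$ with $1\leq b\leq e$, and that $w_1,\ldots,w_b\in Q_j$ do not involve $x_i$. Then $w_1\cdots w_b\in Q_i$.
\end{lemma}
\begin{proof}
We replace the factors $x_j$ one at a time. So consider $x_j^au\in Q_i$, where $1\leq a\leq e$ and $u$ does not involve $x_j$, and consider $w\in Q_j$ not involving $x_i$. Let $c$ and $c'$ be integers as in the definition for these two monomials. For $t\in\Z$, we have
\[T_j(tc'w)\,T_i(cx_j^au)\,T_j(tc'w)^{-1}=T_i\bigl(c(x_j+tc'w)^au\bigr).\]
Thus $f(t)=c(x_j+tc'w)^au$ lies in the additive group $\{f\mid T_i(f)\in\Gamma_{\e}\}$ for all $t\in\Z$. By Newton's interpolation formula, $a!f'(0)$ is an integer combination of $f(0),\ldots,f(a)$. Since $f'(0)=acc'x_j^{a-1}wu$, we get $x_j^{a-1}wu\in Q_i$.
\end{proof}

\begin{lemma}\label{lemma:pairs}
For all sufficiently large primes $\ell$, there are monomials $u_1\in Q_1$ and $u_2\in Q_2$ in $x_3,\ldots,x_n$, each of degree at least $ne^2$, such that
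\[u_1u_2=\prod_{j=3}^n x_j^{\ell a_j-1}\qquad\text{with }1\leq a_j\leq e^2.\]
\end{lemma}
\begin{proof}
For $i\neq j$, set $e_{ij}=e_ie_{i+1}\cdots e_{j-1}$, with indices read cyclically. Lemma \ref{lemma:substitute} and induction on the number of factors give $x_j^{e_{ij}}\in Q_i$.

For $i=1,2$, let $Q_i'$ be the set of monomials in $Q_i$ that involve only $x_3,\ldots,x_n$. By Lemma \ref{lemma:substitute}, a product of $e_{12}$ elements of $Q_2'$ lies in $Q_1'$, and a product of $e_{21}$ elements of $Q_1'$ lies in $Q_2'$. Since $e_{12}e_{21}=e$, each $Q_i'$ is closed under products of $e$ elements. It is therefore closed under products of $N$ elements whenever $N\geq1$ and $N\equiv1\pmod{e-1}$.

In particular, we can fix $u_1=x_3^D\in Q_1'$ with $D\geq ne^2$. Let $\ell>2D$ be prime. By the Chinese remainder theorem, there are integers $0\leq N_j<\ell(e-1)$ for $3\leq j\leq n$ such that
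\begin{align*}
e_{23}N_3+D&\equiv-1\pmod\ell,&N_3&\equiv1\pmod{e-1},\\
e_{2j}N_j&\equiv-1\pmod\ell,&N_j&\equiv0\pmod{e-1}\qquad(j>3).
\end{align*}
Set $u_2=\prod_jx_j^{e_{2j}N_j}$. Its degree is at least $\ell-1-D\geq D$, and it lies in $Q_2'$. Each exponent of $u_1u_2$ has the form $\ell a_j-1$, where $0<\ell a_j\leq e\ell(e-1)+D+1\leq\ell e^2$.
\end{proof}

\subsection{Evaluating the commutators: the proof of Proposition \ref{prop:extension}}\label{section:evaluate}

Only finitely many primes are invertible in $R$. So for large $\ell$ there is a homomorphism from $R$ to a finite field $\mathbb{F}$ of characteristic $\ell$. Take $u_1$ and $u_2$ from Lemma \ref{lemma:pairs}. For $i=1,2$, choose an integer $c_i$ prime to $\ell$ such that $g_i=T_i(c_iu_i)$ lies in $\Gamma_{\e}$. The elements $g_1$ and $g_2$ commute and have Jacobian determinant $1$.

Set $\beta=c_1u_1x_2\,\tau$. Since $du_i\wedge\tau=0$, we have
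\[g_1\cdot\theta-\theta=d\beta,\qquad g_2\cdot\theta-\theta=0,\qquad g_2\cdot\beta-\beta=c_1c_2u_1u_2\,\tau.\]
Arbitrary lifts of the $g_i$ thus have the form $\tilde g_1=(\beta+\mu_1,g_1)$ and $\tilde g_2=(\mu_2,g_2)$ with $\mu_1,\mu_2\in M$. The commutator $\tilde g_2\tilde g_1\tilde g_2^{-1}\tilde g_1^{-1}$ is the element
\begin{equation}\label{eqn:commutator}
[c_1c_2u_1u_2\,\tau]+(g_2-1)\mu_1-(g_1-1)\mu_2\ \in\ M.
\end{equation}

We detect this element with the Cartier operator $\mathcal{C}$ \cite[Theorem 7.2]{Katz}. This is an additive map from the de Rham cohomology of $\mathbb{F}[x]$ to differential forms of the same degree. It commutes with $\mathbb{F}$-algebra automorphisms and satisfies
\[\mathcal{C}\Bigl[c\prod_{j=3}^nx_j^{\ell a_j-1}\,\tau\Bigr]=c^{1/\ell}\prod_{j=3}^nx_j^{a_j-1}\,\tau\qquad(c\in\mathbb{F}).\]
Define a homomorphism $\lambda\colon M\to\mathbb{F}$ by reducing coefficients to $\mathbb{F}$, applying $\mathcal{C}$, and taking the coefficient of $\prod_jx_j^{a_j-1}\,\tau$.

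Let $\mathfrak{m}=(x_1,\ldots,x_n)$. Each $g_i$ is the identity modulo $\mathfrak{m}^{ne^2}$. So for any form $\eta$, the coefficients of $g_i(\eta)-\eta$ lie in $\mathfrak{m}^{ne^2-1}$. Since $\sum_j(a_j-1)<ne^2-1$, the map $\lambda$ kills the last two terms of \eqref{eqn:commutator}. It takes the first term to $(c_1c_2)^{1/\ell}\neq0$. The order of \eqref{eqn:commutator} is therefore divisible by $\ell$, which proves Proposition \ref{prop:extension}.

\subsection{Finite fields}\label{section:finitefields}

\begin{proof}[Proof of Theorem \ref{main:notfpp}]
Set $d=n-1$ and suppose that $\Gamma$ is of type $\mathrm{FP}_d$. Since $k$ is finite, bounded subgroups are finite, so Theorem \ref{main:relative} gives $\cd_{\Q}\Gamma\leq d$. Choose an exact sequence
\[P_d\longrightarrow P_{d-1}\longrightarrow\cdots\longrightarrow P_0\longrightarrow\Z\longrightarrow0\]
with each $P_i$ a finitely generated free $\Z\Gamma$-module, and let $Y$ be the image of $P_d$. Then $Y\otimes\Q$ is projective over $\Q\Gamma$, so $P_d\to Y$ splits rationally. As $Y$ is finitely generated, we can clear denominators. Thus multiplication by some $N\geq1$ on $Y$ factors through $P_d$.

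For a finite subgroup $F<\Gamma$, it follows that $N$ kills the Tate cohomology group
\[\widehat{\HH}{}^d(F;Y)\cong\widehat{\HH}{}^0(F;\Z)\cong\Z/|F|.\]
So the finite subgroups of $\Gamma$ have bounded order. However, Caprace and Kassabov \cite{CapraceKassabov} proved that $\Gamma_{\e}$ contains an infinite elementary abelian $p$-group whenever $n\geq3$ and $p>\max_ie_i>1$. This is a contradiction.
\end{proof}

\end{document}
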